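\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title[Direct sums and change of scalars]{The Grothendieck-Lidskii formula under direct sums and change of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a quaternionic Banach space on which the Grothendieck-Lidskii formula holds for every nuclear operator with summable eigenvalues, although the underlying complex space has a subspace without the approximation property. The same happens for every other change of scalars among the real, complex and quaternionic numbers. Over each of these fields, and for every $n$, we also construct a space $X$ such that the formula holds on $X^n$, while $X^{n+1}$ has a subspace without the approximation property. In particular, neither the trace formula nor the hereditary approximation property passes from $X$ to $X\oplus X$. These results follow from an exact algebraic criterion for a class of Banach spaces associated with finite families of matrices.
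\end{abstract}

\maketitle

MSC2020 classification, primary: 46B28, 47B10. Secondary: 46S05, 47S05, 46B70.

\section{Introduction}

The purpose of this paper is to decide whether the validity of the Grothendieck-Lidskii formula on a Banach space survives two elementary operations: adding the space to itself, and changing the scalars. We prove that it survives neither.

Let $X$ be a Banach space over $\kk\in\{\rr,\cc,\hh\}$. A Fredholm kernel $u=\sum_i x_i\otimes x_i'$, where $\sum_i\|x_i\|\|x_i'\|<\infty$, defines the nuclear operator $\Gamma(u)x=\sum_i x_i\langle x_i',x\rangle$. If $\{\lambda_n\}$ are its eigenvalues, the formula in the real and complex cases is
\begin{equation}\label{EQlid}
\tr u:=\sum_i\langle x_i',x_i\rangle=\sum_n\lambda_n .
\end{equation}
Grothendieck \cite{Gro} proved it for $\frac23$-summable kernels, and Lidskii \cite{Lid} for all kernels on a Hilbert space. Over the quaternions only the real parts are meaningful. Cerejeiras, Colombo, Debernardi Pinos, K\"ahler and Sabadini \cite{CCDKS} used complex companion matrices to extend both theorems to this setting, in the form
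\begin{equation}\label{EQlidH}
T_{\hh,1}(u):=2\Re\sum_i\langle x_i',x_i\rangle=2\Re\sum_n\lambda_n ,
\end{equation}
where $\{\lambda_n\}$ are now the standard eigenvalues.

For general kernels the answer depends on the geometry of $X$. We call $X$ a \emph{Lidskii space over $\kk$} if the relevant formula, \eqref{EQlid} or \eqref{EQlidH}, holds whenever $\sum_n|\lambda_n|<\infty$. Such a space has the \emph{hereditary approximation property}: all of its closed $\kk$-subspaces have the approximation property. In the classical case, Figiel and Johnson \cite{FJ} identified the Lidskii spaces with those having the nest approximation property.

The first non-Hilbertian space with the hereditary approximation property is due to Johnson \cite{J}, and a symmetric one was found by Johnson and Szankowski \cite{JS1}. Pisier \cite{Pis} proved that weak Hilbert spaces are Lidskii spaces. Johnson and Szankowski \cite{JS2} extended this to their $\Gamma$-spaces, which are defined by a bound along a subsequence on the determinants $\det(\langle x_i',x_j\rangle)$.

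The closest earlier results on direct sums are in \cite{CGJ,JS2}. They show that the sum of two spaces with the hereditary approximation property may fail it, and that the sum of two $\Gamma$-spaces need not be a $\Gamma$-space. There the two summands are close to Hilbert space in different ranges of dimensions. This mechanism gives nothing when the summands are equal. Indeed, the Laplace expansion shows that the square of a $\Gamma$-space is a $\Gamma$-space. As far as we know, the case of equal summands has remained open. We settle it as follows.

\begin{theorem}\label{THMpowers}
Let $\kk\in\{\rr,\cc,\hh\}$ and $n\ge1$. There is a separable reflexive Banach space $X$ over $\kk$ such that $X^n$ is a Lidskii space, while $X^{n+1}$ has a closed $\kk$-subspace without the approximation property.
\end{theorem}

For $n=1$, every quotient of a subspace of $X$ has the approximation property, but $X\oplus X$ and $\ell_2(X)$ fail the hereditary approximation property.

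We turn to the scalars. If the complex space underlying a quaternionic space $X$ is a Lidskii space, then \eqref{EQlidH} holds on $X$. The finite-dimensional theory suggests that the converse should be true, and that the quaternionic problem should reduce to the complex one. It does not.

\begin{theorem}\label{THMscalars}
For each $\kk\in\{\rr,\cc,\hh\}$ there is a separable reflexive Lidskii space $X$ over $\kk$ with the following property. If $\mathbb F$ is either of the other two fields, then the space obtained from $X$ by restricting or extending the scalars to $\mathbb F$ has a closed $\mathbb F$-subspace without the approximation property.

Moreover, there are two complex Banach spaces which are isometric as real spaces, such that one is a Lidskii space and the other fails the hereditary approximation property.
\end{theorem}

That real isomorphic complex spaces can differ goes back to Bourgain \cite{Bou}. By Theorem~\ref{THMscalars}, they can even differ in whether the trace formula holds.

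Both theorems come from one construction. Let $D\neq0$ be a finite-dimensional real Euclidean space, and let $\BB=(B_\alpha)_{\alpha\in\mathcal A}$ be a family of contractions on $D$, indexed by a fixed nonempty finite set. A \emph{$\kk$-structure} on $(D,\BB)$ is an extension of the real scalar multiplication to a right $\kk$-vector space structure such that $|vq|=|v||q|$ and every $B_\alpha$ is $\kk$-linear.

\begin{theorem}\label{THMmain}
To each pair $(D,\BB)$ one can associate a real Banach space $X(D,\BB)$, an $\ell_2$-sum of finite-dimensional spaces, with the following properties.
\begin{enumerate}[\rm(a)]
\item A linear map $\phi:D\to D'$ with $\phi B_\alpha=B_\alpha'\phi$ for all $\alpha$ induces an operator $X(D,\BB)\to X(D',\BB')$ of norm at most $\|\phi\|$. This correspondence is linear and preserves compositions and identities. In particular, a $\kk$-structure makes $X(D,\BB)$ a Banach space over $\kk$.
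\item For every $\kk$-structure the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X(D,\BB)$ is a Lidskii space over $\kk$;
\item $X(D,\BB)$ has the hereditary approximation property over $\kk$;
\item $v\in\sum_\alpha(B_\alpha v)\kk$ for every $v\in D$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (iii) says that the identity belongs to the reflexive closure of $\BB$, in the sense of \cite{Lar}. It is sensitive both to the multiplicity and to the field.

The idea is the following. The $k$-th summand of $X(D,\BB)$ carries kernels of norm $O(1/(k\log^2k))$ which move a unit of trace from one dimension to a much larger one. These norms are summable, so the kernels can be chained together. However, each of them also produces eigenvalues at about $\sqrt k$ intermediate dimensions, and these eigenvalues are governed by the products $mB_\alpha$ for a single $\kk$-linear map $m$ on $D$. The main work is to prove that no nuclear operator can cancel them for all $k$. Hence the maps $mB_\alpha$ must be almost jointly nilpotent, and under (iii) this forces the trace of $m$ to be small.

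Several of our tools are classical. We detect the failure of the approximation property by normalized traces, as Enflo \cite{Enf} and Szankowski \cite{Sza} did. The use of determinant bounds to prove trace formulas follows \cite{Gro,Pis,JS2}. Interpolation with a Hilbert space is taken from \cite{Pis0}, and the use of random vectors to restrict the operators on a normed space is in the tradition of \cite{Bou,Szarek}.

The paper is organized as follows. Section~\ref{SECprelim} fixes the notation and recalls known facts. Section~\ref{SECmatrices} contains the finite-dimensional ingredients, and Section~\ref{SEChilbert} an estimate for quasinilpotent operators in Hilbert spaces. The spaces are constructed in Section~\ref{SECspaces}, and the three theorems are proved in Section~\ref{SECformula}. A probabilistic lemma is proved in the appendix.

\section{Preliminaries}\label{SECprelim}

\subsection{Kernels and traces}
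Scalars act on the right, and operators and functionals are right-linear. We list only nonzero eigenvalues, with algebraic multiplicity. Those of a real operator are the eigenvalues of its complexification. A compact quaternionic operator, viewed as a complex operator, has eigenvalues $\lambda_1,\overline{\lambda_1},\lambda_2,\overline{\lambda_2},\dots$ with $\operatorname{Im}\lambda_n\ge0$. The $\lambda_n$ are its standard eigenvalues.

Let $\mathcal E$ be the standard real basis of $\kk$. Since $q=\sum_{\epsilon\in\mathcal E}\epsilon\Re(q\bar\epsilon)$, the operator $\Gamma(u)$ is also defined by the real kernel
\begin{equation}\label{EQreal}
u_\rr=\sum_i\sum_{\epsilon\in\mathcal E}x_i\epsilon\otimes\Re\langle x_i',\,\cdot\,\bar\epsilon\rangle .
\end{equation}
Its trace is $|\mathcal E|\Re\sum_i\langle x_i',x_i\rangle$. If $\{\lambda_n\}\in\ell_1$, the sum of its eigenvalues is $|\mathcal E|\Re\sum_n\lambda_n$. Thus, to show that $X$ is a Lidskii space over $\kk$, it suffices to prove \eqref{EQlid} for the kernels $u_\rr$ with summable eigenvalues. In the complex case one then uses both $u$ and $iu$.

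After arranging that $\|x_i\|=\|x_i'\|$, the matrix $(\langle x_i',x_{i'}\rangle)_{i,i'}$ is Hilbert-Schmidt on $\ell_2$. It has the same eigenvalues as $\Gamma(u)$, by the principle of related operators \cite[Ch.~3]{Pie}.

\begin{lemma}\label{LEMhap}
Subspaces and quotients of a Lidskii space are Lidskii spaces, and they have the approximation property.
\end{lemma}
\begin{proof}
Extending the functionals from a subspace, or lifting the vectors from a quotient, does not change the matrix of a kernel. This proves the first claim.

If a space fails the approximation property, some real functional $T\mapsto\Re\sum_i\langle x_i',Tx_i\rangle$ with $\sum_i\|x_i\|\|x_i'\|<\infty$ vanishes on the finite-rank operators but not on $I$; see \cite[Proposition~1.e.3]{LT}. Testing on rank-one operators gives $\Gamma(u)=0$ for $u=\sum_ix_i\otimes x_i'$. Hence the trace formula fails for $u$.
\end{proof}

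\subsection{Schatten classes and determinants}
We write $\mu_i(T)$ for the singular values of a Hilbert space operator, and $\|T\|_p$ for its norm in $S_p$. We use the following facts from \cite[Chs.~3 and 9]{Sim}. For $T\in S_1$ one has $|\det(I-T)|\le\prod_i(1+\mu_i(T))$. The function $\det_2(I-T)=\det(I-T)e^{\tr T}$ extends continuously to $S_2$, where it equals $\prod_n(1-\lambda_n)e^{\lambda_n}$.

By \cite{Rin}, a compact operator on a complex Hilbert space is the sum of a quasinilpotent operator and a compact normal operator having the same eigenvalues as the given one.

\subsection{Complex interpolation}
We only interpolate finite-dimensional spaces; see \cite[Chs.~4 and 5]{BL}. Linear and bilinear bounds interpolate with constant one. Moreover, duality and the formation of finite $\ell_2$-sums commute isometrically with interpolation. We also use the standard identity $[S_1,S_2]_\theta=S_p$, where $1/p=1-\theta/2$.

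\section{Families of matrices and almost orthogonal vectors}\label{SECmatrices}

\subsection{Traces of words}
A \emph{word} is a sequence $\omega=(\alpha_1,\dots,\alpha_q)$ in $\mathcal A$ of length $q\ge2$. For a map $m$ on $D$ we put $m_\omega=B_{\alpha_1}mB_{\alpha_2}m\cdots B_{\alpha_q}m$. Traces on $D$ are always taken over $\rr$.

\begin{lemma}\label{LEMwords}
Assume condition {\rm(iii)} of Theorem~\ref{THMmain}. There are a finite set of words $\mathcal W$ and constants $C,\beta>0$ such that every $\kk$-linear contraction $m$ on $D$ satisfies
\[
|\tr m|\le C\max_{\omega\in\mathcal W}|\tr m_\omega|^\beta .
\]
\end{lemma}
\begin{proof}
Suppose that $m$ is $\kk$-linear and $\tr m_\omega=0$ for all words. Let $\mathcal R$ be the real algebra, without adjoined unit, generated by the maps $mB_\alpha$. Each $a\in\mathcal R$ satisfies $\tr a^q=0$ for all $q\ge2$, so it is nilpotent. By Wedderburn's theorem, the finite-dimensional nil algebra $\mathcal R$ is nilpotent.

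The $\kk$-subspaces $D_0=D$ and $D_{t+1}=\operatorname{span}\mathcal RD_t$ therefore decrease to $0$. For $v\in D_t$, condition (iii) gives $mv\in\sum_\alpha(mB_\alpha v)\kk\subset D_{t+1}$. Hence $m$ is nilpotent and $\tr m=0$.

By the Hilbert basis theorem, finitely many of the polynomials $\tr m_\omega$ have the same common zeros as all of them. The estimate is now \L ojasiewicz's inequality \cite[Corollary~2.6.7]{BCR}: if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $g^{-1}(0)\subset f^{-1}(0)$, then $|f|\le C|g|^\beta$.
\end{proof}

We now encode a word $\omega=(\alpha_1,\dots,\alpha_q)$ in a single operator. In $\rr^n$, $n\ge q$, choose $q$ disjoint coordinate blocks of size $\lfloor n/q\rfloor$. Let $K_p$ map block $p+1$ (modulo $q$) onto block $p$, preserving the order of the coordinates, and vanish on the other coordinates. The $K_p$ are traceless contractions. The operator $\bB=\sum_pK_p\otimes B_{\alpha_p}$ is a contraction on $\rr^n\otimes D$, and
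\begin{equation}\label{EQcycle}
\tr\big[(\bB(I\otimes m))^q\big]=q\lfloor n/q\rfloor\tr m_\omega .
\end{equation}

\subsection{Almost orthogonal vectors}
The next lemma is proved in the appendix. Its second part says that a sufficiently spread combination of the operators $g_jg_{j'}^{\mathsf T}$ is almost scalar, whatever its coefficients are.

\begin{lemma}\label{LEMvectors}
Let $n$ be large enough, and let $K_1,\dots,K_q$, $q\le n$, be traceless contractions on $\rr^n$. There are vectors $g_j\in\{\pm n^{-1/2}\}^n$, $1\le j\le\exp(n^{1/4})$, with the following properties.
\begin{enumerate}[\rm(a)]
\item $|\langle g_j,g_{j'}\rangle|\le n^{-1/4}$ for $j\ne j'$, and $|\langle g_j,K_pg_{j'}\rangle|\le n^{-1/4}$ for all $j,j',p$.
\item Let $(a_{jj'})$ be a real matrix with $\sum_{j,j'}|a_{jj'}|\le a$, whose rows and columns have $\ell_1$-norm at most $a'$. Then
\[
\bigg\|\sum_{j,j'}a_{jj'}g_jg_{j'}^{\mathsf T}-\frac1n\Big(\sum_ja_{jj}\Big)I\bigg\|_1\le n^{-1/4}a+4n^2a' .
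\]
\end{enumerate}
\end{lemma}

\section{Quasinilpotent operators in Hilbert spaces}\label{SEChilbert}

The absence of eigenvalues will be used only through the following estimate.

\begin{lemma}\label{LEMdet}
Let $Q\in S_2$ be quasinilpotent with $\|Q\|\le2$. Suppose that $Q=P+Z+\Delta$, where $\rank P\le\nu$, $\|Z\|\le1/(2r)$ and $\Delta\in S_1$. Put
\[
\varepsilon=\frac\nu r\log(2+4r)+3\|\Delta\|_1 .
\]
Then $|\tr P|\le2\varepsilon$, and $|\tr Z^q|\le2q\varepsilon r^{1-q}$ for all $q\ge2$.
\end{lemma}
\begin{proof}
For $|z|\le r$ let $\Xi=z(I-zZ)^{-1}(P+\Delta)$, so that $I-zQ=(I-zZ)(I-\Xi)$. We have
\[
\det{}_2(I-zQ)=\det{}_2(I-zZ)\det(I-\Xi)\,e^{z\tr(P+\Delta)} .
\]
Indeed, this identity is clear for $Z\in S_1$, and it extends to $Z\in S_2$ by continuity. Its left side equals $1$, because $Q$ is quasinilpotent.

Since $\|\Xi\|\le1+4r$ and $\mu_{\nu+i}(\Xi)\le2r\mu_i(\Delta)$, we get $|\det(I-\Xi)|\le(2+4r)^\nu e^{2r\|\Delta\|_1}$. It follows that
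\[
\varphi(z)=z\tr P-\sum_{q\ge2}\frac{z^q}{q}\tr Z^q
\]
satisfies $\Re\varphi\ge-r\varepsilon$ on $|z|=r$. The nonnegative function $\Re\varphi+r\varepsilon$ has mean $r\varepsilon$ on this circle, so its Fourier coefficients have modulus at most $r\varepsilon$. This gives both bounds.
\end{proof}

\section{Construction of the Banach spaces}\label{SECspaces}

\subsection{The parameters}
We put
\begin{gather*}
n_s=2^{20^s},\qquad \gamma_s=n_s^{-1/5},\qquad L_k=\lceil\sqrt k\rceil,\qquad \sigma_k=2\sum_{l<k}L_l,\qquad N_k=n_{\sigma_k},\\
R_k=N_k^{1/20},\qquad\kappa_k=k\log^2k,\qquad\rho_k=\sqrt{\kappa_kL_k},\qquad \theta_k=\frac{\log\rho_k}{\log R_k},
\end{gather*}
and $\mathcal S_k=\{\sigma_k+1,\dots,\sigma_k+L_k\}$. Note that $n_{s+1}=n_s^{20}$ and $R_k^{\theta_k}=\rho_k$.

List the words as $\omega_1,\omega_2,\dots$ in order of length. Let $\omega(s)=\omega_t$ when $2^{t-1}$ is the largest power of $2$ dividing $s$. Then every word occurs with bounded gaps, and $\omega(s)$ has length at most $s$ for $s\ge4$. For large $s$, let $\bB_s$ be the operator on $\rr^{n_s}\otimes D$ associated with $\omega(s)$. Let $g_j^s\in\rr^{n_s}$ be the vectors given by Lemma~\ref{LEMvectors} for the corresponding matrices $K_p$. These vectors do not depend on $(D,\BB)$.

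We consider only $k\ge k_0$, where the absolute constant $k_0$ is so large that the above objects exist for $s\ge\sigma_k$, that $sn_s^{-1/4}\le\gamma_s$ for such $s$, and that
\begin{equation}\label{EQparam}
\begin{gathered}
N_{k+1}\le\exp(N_k^{1/4}),\qquad R_k^2\sum_{s\ge\sigma_k}\gamma_s\le2N_k^{-1/10}\le1,\\
\theta_{k+1}\le\theta_k<1,\qquad(2\sqrt{L_k})^{\theta_k}\le2,\qquad (n_{\sigma_k+L_k})^{\theta_{k+1}}\le2 .
\end{gathered}
\end{equation}
The first inequality holds for large $k$ because $\log_2N_{k+1}\le(\log_2N_k)^2$. The last one holds because $\theta_{k+1}\log_2n_{\sigma_k+L_k}=20^{1-L_k}\log_2\rho_{k+1}\to0$. When $k$ is fixed we omit it from $L,R,\kappa,\rho,\theta$.

\subsection{The finite-dimensional summands}
Consider the Euclidean space
\[
H_k=\Big(\rr^{N_k}\oplus\bigoplus_{s\in\mathcal S_k}\rr^{n_s}\oplus\rr^{N_{k+1}}\oplus\rr^{N_{k+1}}\Big)\otimes D,
\]
with norm $|\cdot|$ and elements $x=(x^-,(x^s)_s,x^+,x^\circ)$. We denote unit coordinate vectors by $e_j$. For a vector $g$, we write $g^*$ for the map $\xi\otimes v\mapsto\langle g,\xi\rangle v$.

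For $j\in J=\{1,\dots,N_{k+1}\}$ put $g_j^-=g_j^{\sigma_k}$, and define $Y_j:D\to H_k$ and $F_j:H_k\to D$ by
\begin{align*}
Y_jv&=\big(g_j^-,(g_j^s)_s,e_j,0\big)\otimes v,\\
F_jx&=(g_j^-)^*x^-+\sum_{s\in\mathcal S_k}(g_j^s)^*\bB_sx^s-e_j^*x^++\sqrt L\,e_j^*x^\circ .
\end{align*}
To join neighboring summands we also need the maps
\begin{equation}\label{EQextra}
v\mapsto(e_i,0,0,0)\otimes v\quad(i\le N_k),\qquad v\mapsto(0,0,g_i^{\sigma_{k+1}},0)\otimes v\quad(i\le N_{k+2}).
\end{equation}
We denote the maps $Y_j$ and the maps \eqref{EQextra} collectively by $Y_a$, $a\in J'$, where $J'\supset J$. All the $Y_a$ and $F_j$ have Euclidean norm at most $2\sqrt L$.

Splitting according to the components, write
\[
F_jY_a=G^-_{ja}+\sum_{s\in\mathcal S_k}G^s_{ja}-G^+_{ja} .
\]
By Lemma~\ref{LEMvectors}(a), and because the coordinates of $g_j^s$ have modulus $n_s^{-1/2}$,
\begin{equation}\label{EQG}
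\|G^-_{ja}-\delta_{ja}I\|\le\gamma_{\sigma_k},\qquad\|G^s_{ja}\|\le\gamma_s,\qquad\|G^+_{ja}-\delta_{ja}I\|\le\gamma_{\sigma_{k+1}} .
\end{equation}
The two terms $\delta_{ja}I$ cancel, so $\|F_jY_a\|\le R^{-2}$ by \eqref{EQparam}.

On the complexification $H_k^\cc$ define
\[
\mathbf n(x)=\inf\Big\{|h|+R^{-1}\sum_a|c_a| : x=h+\sum_aY_ac_a\Big\},\qquad
\|x\|_{W}=\max\big\{\mathbf n(x),R\max_j|F_jx|\big\},
\]
and let $W_k$ be $H_k^\cc$ with the norm $\|\cdot\|_W$. Let $E_k$ be the real space $H_k$ with the norm $\|\cdot\|$ inherited from $[H_k^\cc,W_k]_{\theta_k}$. We identify its dual with $H_k$, and denote the dual norm by $\|\cdot\|_*$. Complex conjugation is an isometry for all these norms, so a real vector has the same dual norm in the real and in the complex sense. Finally, we set
\[
X(D,\BB)=\Big(\bigoplus_{k\ge k_0}E_k\Big)_{\ell_2}.
\]

\begin{proof}[Proof of Theorem~\ref{THMmain}{\rm(a)}]
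We have $(I\otimes\phi)Y_a=Y_a'\phi$ and $F_j'(I\otimes\phi)=\phi F_j$. Hence $I\otimes\phi$ has norm at most $\|\phi\|$ for both endpoint norms, and therefore on each $E_k$.
\end{proof}

\begin{proposition}\label{PROPE}
The space $E_k$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $\|Y_av\|\le2\kappa^{-1/2}|v|$ and $|F_jx|\le2\kappa^{-1/2}\|x\|$.
\item $(2\rho)^{-1}|x|\le\|x\|\le2\rho|x|$, and the same holds for $\|\cdot\|_*$.
\item Any $x,y\in H_k$ can be written as $x=h+\sum_{a\in J'}Y_ac_a$ and $y=h'+\sum_{j\in J}F_j^*d_j$, with
\begin{align*}
|h|&\le\|x\|,&\sum_{a\in J'}|c_a|&\le R\|x\|,&\sum_{j\in J}|c_j|^2&\le10\kappa\|x\|^2,\\
|h'|&\le\|y\|_*,&\sum_{j\in J}|d_j|&\le R\|y\|_*,&\sum_{j\in J}|d_j|^2&\le10\kappa\|y\|_*^2 .
\end{align*}
\item If $1/p_k=1-\theta_k/2$, then for all sequences $\{x_i\}$ and $\{y_i\}$ in $H_k$,
\[
\big\|(\langle y_i,x_{i'}\rangle)_{i,i'}\big\|_{p_k}\le\Big(\sum_i\|y_i\|_*^2\Big)^{1/2}\Big(\sum_i\|x_i\|^2\Big)^{1/2}.
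\]
\end{enumerate}
\end{proposition}
\begin{proof}
The maps $Y_a:D^\cc\to W_k$ and $F_j:W_k\to D^\cc$ have norm at most $R^{-1}$. For $Y_a$ this uses $\|F_jY_a\|\le R^{-2}$. Interpolation gives the bound $(2\sqrt L)^{1-\theta}R^{-\theta}\le2\kappa^{-1/2}$, which is (a). The identity between $H_k^\cc$ and $W_k$ has norm at most $2\sqrt LR$ in both directions, and $(2\sqrt LR)^\theta\le2\rho$. This gives (b).

Both endpoint norms lie between $\mathbf n(x)$ and $\max\{|x|,R\max_j|F_jx|\}$, and hence so does $\|x\|$. The lower bound, after taking real parts, gives a decomposition of $x$ satisfying the first two estimates in (c). The dual of the upper bound does the same for $y$.

For $s\in\mathcal S_k$ we have $(x-h)^s=\sum_{j\in J}g_j^s\otimes c_j$, so
\[
|(x-h)^s|^2\ge\sum_{j\in J}|c_j|^2-\gamma_sR^2\|x\|^2\ge\sum_{j\in J}|c_j|^2-\|x\|^2 .
\]
Sum over the $L$ values of $s$, and use $|x-h|^2\le9\rho^2\|x\|^2=9\kappa L\|x\|^2$. This gives the third estimate for $x$. For $y$ it follows from $(y-h')^\circ=\sqrt L\sum_je_j\otimes d_j$ and $|y-h'|\le3\rho\|y\|_*$.

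In (d) we may assume that the sequences are finite. The estimate holds with $S_1$ for the Euclidean norm, since the matrix is then a product of two Hilbert-Schmidt matrices. It holds with $S_2$ for the norm of $W_k$, by estimating each entry. Bilinear interpolation completes the proof.
\end{proof}

\section{The trace formula and the approximation property}\label{SECformula}

Fix a $\kk$-structure and write $X=X(D,\BB)$. The implication (i)$\Rightarrow$(ii) of Theorem~\ref{THMmain} is Lemma~\ref{LEMhap}. We prove the other two.

\subsection{The Grothendieck-Lidskii formula}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)}]
Consider a kernel with summable eigenvalues. Write its real form \eqref{EQreal} as $u_\rr=\sum_ix_i\otimes y_i$, with components $x_{ik}\in E_k$ and $y_{ik}\in E_k^*$. The pairs $(x_i,y_i)$ come in groups $\{(x\epsilon,y\epsilon):\epsilon\in\mathcal E\}$. After rescaling we may assume that
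\[
\sum_kt_k\le1,\qquad\text{where }\ t_k=\sum_i\big(\|x_{ik}\|^2+\|y_{ik}\|_*^2\big).
\]
Let $A=(\langle y_i,x_{i'}\rangle)$ and $A_k=(\langle y_{ik},x_{i'k}\rangle)$. Then $A=\sum_kA_k$ in $S_2$, $\|A\|\le1$, and $\tr u_\rr=\sum_k\tr A_k$. On the complex space $\ell_2$ write $A=Q+\Lambda$, where $Q$ is quasinilpotent and $\Lambda$ is normal with the eigenvalues of $A$. Thus $\Lambda\in S_1$, $Q\in S_2$ and $\|Q\|\le2$. We must show that $\tr u_\rr=\tr\Lambda$.

Since $\sum_kt_k<\infty$, there are infinitely many $k$ with $t_k\le1/k$. We let $k\to\infty$ through these values. The implied constants below depend only on $D$, $\BB$ and the kernel.

\medskip\noindent\emph{Step 1. Decomposition of the $k$-th term.}
By Proposition~\ref{PROPE}(c), write
\[
x_{ik}=h_i+\sum_aY_ac_{ia},\qquad y_{ik}=h_i'+\sum_jF_j^*d_{ij} .
\]
We choose the decompositions for one pair in each group, and multiply them by $\epsilon$ to obtain the others. Define $\Psi_a,\Phi_j:\ell_2\to D$ by $\Psi_ae_i=c_{ia}$ and $\Phi_je_i=d_{ij}$. Then $A_k=A'+A''$, where
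\[
A'=\big(\langle h_i',x_{i'k}\rangle+\langle y_{ik}-h_i',h_{i'}\rangle\big)_{i,i'},\qquad A''=\sum_{j,a}\Phi_j^*F_jY_a\Psi_a .
\]
By Proposition~\ref{PROPE}(b),(c), we have $\|A'\|_1\le5\rho t_k=o(1)$. Moreover,
\[
A''=A^-+\sum_{t\in\mathcal S_k}A^t-A^+,\qquad\text{where }\ A^\bullet=\sum_{j,a}\Phi_j^*G^\bullet_{ja}\Psi_a .
\]
If $G_{ja}$ are any operators on $D$ of norm at most $\gamma$, then the $(i,i')$ entry of $\sum\Phi_j^*G_{ja}\Psi_a$ has modulus at most $\gamma R^2\|y_{ik}\|_*\|x_{i'k}\|$. Therefore
\begin{equation}\label{EQentry}
\Big\|\sum_{j,a}\Phi_j^*G_{ja}\Psi_a\Big\|_2\le\gamma R^2,\qquad\Big|\tr\sum_{j,a}\Phi_j^*G_{ja}\Psi_a\Big|\le\gamma R^2 .
\end{equation}
Finally, the weights $w_j=\|\Phi_j\|_2^2+\|\Psi_j\|_2^2$, $j\in J$, satisfy
\[
\sum_{j\in J}w_j\le10\kappa t_k\le M:=10\log^2k .
\]

\medskip\noindent\emph{Step 2. The later terms.}
By Proposition~\ref{PROPE}(d), the operator $\sum_{l>k}A_l$ has norm at most $\eta=\sum_{l>k}t_l=o(1)$ in $S_{p_{k+1}}$. Let $n_*=n_{\sigma_k+L}$. Split this operator as $T'+T''$, where $T'$ consists of the first $n_*$ terms of its singular value decomposition. By \eqref{EQparam},
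\[
\|T'\|_1\le n_*^{\theta_{k+1}/2}\eta\le2\eta,\qquad\|T''\|_2\le n_*^{(\theta_{k+1}-1)/2}\eta\le2n_*^{-1/2}.
\]
Put $S=T'+A'-\Lambda$. Then $\|S+\Lambda\|_1=o(1)$, and
\begin{equation}\label{EQQ}
Q=\sum_{l<k}A_l+S+T''+A^-+\sum_{t\in\mathcal S_k}A^t-A^+ .
\end{equation}

\medskip\noindent\emph{Step 3. Choice of a range of dimensions.}
Let $\mathcal W$ be as in Lemma~\ref{LEMwords}. Fix $b$ such that among any $b$ consecutive words $\omega(s)$ all the words of $\mathcal W$ occur. Order $J$ so that $w_{j_1}\ge w_{j_2}\ge\cdots$.

There are $\lfloor L/(b+1)\rfloor$ disjoint intervals $(\nu,\nu']=(n_{s_0},n_{s_0+b+1}]$ with $\sigma_k\le s_0$ and $s_0+b+1\le\sigma_k+L$. For one of them,
\begin{equation}\label{EQpigeon}
\sum_{\nu<i\le\nu'}\big(w_{j_i}+\mu_i(S)\big)=O(M/L).
\end{equation}
The three ranges $i\le\nu$, $\nu<i\le\nu'$ and $i>\nu'$ define a partition $J=J_1\cup J_2\cup J_3$. They also split the singular value decomposition of $S$ as $S=S^{(1)}+S^{(2)}+S^{(3)}$. We have
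\[
\rank S^{(1)}\le\nu,\qquad\|S^{(2)}\|_1=O(M/L),\qquad\|S^{(3)}\|_2=O(\nu'^{-1/2}).
\]
Since $\sum_{i>\nu}\mu_i(S)\le\sum_{i>\nu}\mu_i(\Lambda)+\|S+\Lambda\|_1=o(1)$, we also have
\begin{equation}\label{EQS1}
\tr S^{(1)}=-\tr\Lambda+o(1).
\end{equation}
Define an operator on $D$ by
\[
m=\sum_{j\in J_3}\Psi_j\Phi_j^*=\sum_{j\in J_3}\sum_ic_{ij}\langle d_{ij},\cdot\,\rangle .
\]
Then $\|m\|\le M$. Each group of indices $i$ contributes an operator of the form $\sum_\epsilon c\epsilon\langle d\epsilon,\cdot\,\rangle$, so $m$ is $\kk$-linear.

Now fix $\omega\in\mathcal W$, of length $q$, and choose $s\in\{s_0+1,\dots,s_0+b\}$ with $\omega(s)=\omega$. \emph{The operator $m$ does not depend on this choice.} Put $n=n_s$ and $\delta=M/\sqrt L=o(1)$. For large $k$,
\[
\nu\le n^{1/20},\qquad n^{20}\le\nu'\le n_*,\qquad R\le n^{1/400},\qquad M,L\le\log n .
\]
For $j\in J_3$ we have $w_j\le M/\nu'$. Hence, if each of $\Theta,\widetilde\Theta$ is $\Phi$ or $\Psi$, the $\ell_1$-bounds in Proposition~\ref{PROPE}(c) and the Cauchy-Schwarz inequality give
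\begin{equation}\label{EQrows}
\sum_{j,j'\in J_3}\|\Theta_j\widetilde\Theta_{j'}^*\|\le R^2,\qquad
\max_{j\in J_3}\sum_{j'\in J_3}\|\Theta_j\widetilde\Theta_{j'}^*\|\le R\sqrt{M/\nu'}\le n^{-9}.
\end{equation}

\medskip\noindent\emph{Step 4. Sorting the terms.}
We claim that
\begin{equation}\label{EQsort}
Q=P+Z'+Z''+\Delta,\qquad\rank P=O(n^{1/20}),\quad\|Z''\|_2=O(n^{-2}),\quad\|\Delta\|_1=O(\delta),
\end{equation}
where $Z'$ is a principal term coming from $A^s$. We go through the terms of \eqref{EQQ}.

The operators $\sum_{l<k}A_l$, $S^{(1)}$, $A^-$ and $\sum_{t<s}A^t$ have rank $O(n_{s-1})=O(n^{1/20})$. We put them in $P$. By \eqref{EQG} and \eqref{EQentry},
\begin{equation}\label{EQcoarse}
\tr A^-+\sum_{t<s}\tr A^t=\sum_{j\in J}\tr\Psi_j\Phi_j^*+o(1).
\end{equation}
We put $S^{(2)}$ in $\Delta$, and $S^{(3)}$ and $T''$ in $Z''$. The operators $\sum_{t>s}A^t$ and $A^+-\sum_{j\in J}\Phi_j^*\Psi_j$ also go into $Z''$, with their signs. Indeed, by \eqref{EQG} and \eqref{EQentry}, their Hilbert-Schmidt norms are at most $R^2\sum_{t>s}\gamma_t\le n^{-3}$.

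Next, split $-\sum_{j\in J}\Phi_j^*\Psi_j$ according to $J_1,J_2,J_3$. The first part goes into $P$. The second goes into $\Delta$, by \eqref{EQpigeon}. By \eqref{EQrows} and the Schur test, the column operator $(\Psi_j)_{j\in J_3}$ has norm at most $n^{-9/2}$. So the third part has Hilbert-Schmidt norm at most $\sqrt M\,n^{-9/2}$, and it goes into $Z''$.

It remains to treat $A^s$. For $\ell=1,2,3$ let
\[
U_\ell=\sum_{j\in J_\ell}g_j^s\otimes\Phi_j,\qquad V_\ell=\sum_{j\in J_\ell}g_j^s\otimes\Psi_j ,
\]
which map $\ell_2$ to $\rr^n\otimes D$. Then $A^s=\sum_{\ell,\ell'}U_\ell^*\bB_sV_{\ell'}$. The terms with $\ell=1$ or $\ell'=1$ have rank $O(\nu)$, and their traces are $o(1)$ by \eqref{EQentry}. We put them in $P$. Almost orthogonality gives
\[
\|U_\ell\|_2^2,\ \|V_\ell\|_2^2\le\sum_{j\in J_\ell}w_j+\gamma_sR^2 ,
\]
which is $O(M/L)$ for $\ell=2$ and $O(M)$ for $\ell=3$. Hence the remaining terms with $\ell=2$ or $\ell'=2$ go into $\Delta$. Only $U_3^*\bB_sV_3$ is left.

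Apply Lemma~\ref{LEMvectors}(b) to each matrix coefficient in $D$, using \eqref{EQrows}. With $\Omega=U_3U_3^*+V_3V_3^*$ and $m'=\sum_{j\in J_3}(\Phi_j\Phi_j^*+\Psi_j\Psi_j^*)$, we obtain
\begin{equation}\label{EQrigid}
\|V_3U_3^*-n^{-1}I\otimes m\|_1\le n^{-1/5},\qquad\|\Omega-n^{-1}I\otimes m'\|_1\le n^{-1/5}.
\end{equation}
Let $\Pi$ be the spectral projection of $\Omega$ for $[0,2M/n]$. Since $0\le m'\le MI$,
\[
\tr[(I-\Pi)\Omega]\le\frac Mn\rank(I-\Pi)+n^{-1/5}\le\frac12\tr[(I-\Pi)\Omega]+n^{-1/5}.
\]
Thus $U=\Pi U_3$ and $V=\Pi V_3$ satisfy
\[
\|U\|,\|V\|\le\sqrt{2M/n},\qquad\|U-U_3\|_2^2+\|V-V_3\|_2^2\le2n^{-1/5}.
\]
Put $Z'=U^*\bB_sV$. The difference $U_3^*\bB_sV_3-Z'$ has trace norm $O(\sqrt M\,n^{-1/10})=O(\delta)$, and it goes into $\Delta$. This proves \eqref{EQsort}. We have also obtained
\begin{equation}\label{EQZ}
\|Z'\|\le2M/n,\qquad\|Z'\|_2=O(Mn^{-1/2}),\qquad\|VU^*-n^{-1}I\otimes m\|_1=O(\delta).
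\end{equation}
Adding the traces of the terms placed in $P$, and using \eqref{EQpigeon}, \eqref{EQS1} and \eqref{EQcoarse}, we find
\begin{equation}\label{EQtrP}
\tr P=\tr u_\rr-\tr\Lambda+\tr m+o(1).
\end{equation}

\medskip\noindent\emph{Step 5. Conclusion.}
Apply Lemma~\ref{LEMdet} with $Z=Z'+Z''$ and $r=n/(6M)$. By \eqref{EQsort}, the quantity $\varepsilon$ in that lemma is $O(\delta)$. Hence
\begin{equation}\label{EQconcl}
\tr P=o(1),\qquad\tr Z^q=O\big(\delta(M/n)^{q-1}\big).
\end{equation}
On the other hand, telescoping and \eqref{EQZ} give
\begin{align*}
\tr Z^q-\tr (Z')^q&=O\big(n^{-2}\cdot Mn^{-1/2}\cdot(M/n)^{q-2}\big)=O\big(\delta(M/n)^{q-1}\big),\\
\tr (Z')^q=\tr(\bB_sVU^*)^q&=n^{-q}\tr\big[(\bB_s(I\otimes m))^q\big]+O\big(\delta(M/n)^{q-1}\big).
\end{align*}
Together with \eqref{EQcycle} and \eqref{EQconcl}, these show that $\tr m_\omega=O(\delta M^{q-1})$. In other words, $\tr(m/M)_\omega=O(L^{-1/2})$.

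This holds for every $\omega\in\mathcal W$, with the same $m$. By Lemma~\ref{LEMwords},
\[
|\tr m|=O(ML^{-\beta/2})=O(k^{-\beta/4}\log^2k)=o(1).
\]
Now \eqref{EQtrP} and \eqref{EQconcl} yield $\tr u_\rr=\tr\Lambda$.
\end{proof}

\subsection{Subspaces without the approximation property}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}]
Suppose that (iii) fails for a vector $v$. Choose $v'\in D$ orthogonal to $\sum_\alpha(B_\alpha v)\kk$, with $\langle v',v\rangle=1$. Consider the closed $\kk$-subspace
\[
X_0=\big\{x\in X : x_k^\circ=0,\ x_k^+=x_{k+1}^-,\ x_k^s\in\rr^{n_s}\otimes v\kk\ \text{ for all }k\text{ and }s\in\mathcal S_k\big\}.
\]
We show that $X_0$ fails the approximation property as a real space. It then fails it over $\kk$ as well.

Let $k>k_0$. For $\xi\in\rr^{N_k}$, let $\iota_k\xi\in X_0$ have components $x_{k-1}^+=x_k^-=\xi\otimes v$, and all others zero. For $s\in\mathcal S_k$ and $\xi\in\rr^{n_s}$, let $\iota^s\xi$ have the single nonzero component $x_k^s=\xi\otimes v$. Let $\pi_k:X_0\to\rr^{N_k}$ be obtained by pairing $x_k^-$ with $v'$. All these maps have norm $O(\rho_k)$, by Proposition~\ref{PROPE}(b).

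For a bounded real-linear operator $T$ on $X_0$ put
\[
\tau_k(T)=N_k^{-1}\tr(\pi_kT\iota_k).
\]
Then $\tau_k(I)=1$. If $T$ has finite rank, then $\tau_k(T)=O(\rho_k^2/N_k)\to0$.

Let $X_k$ be the finite-dimensional space of elements of $X_0$ supported in the summands $k-1,k,k+1$. We claim that
\begin{equation}\label{EQstep}
|\tau_k(T)-\tau_{k+1}(T)|\le C\kappa_k^{-1}\|T|_{X_k}\| .
\end{equation}
For $j\le N=N_{k+1}$, set
\[
z_j=\iota_kg_j^-+\sum_{s\in\mathcal S_k}\iota^sg_j^s+\iota_{k+1}e_j\in X_k,\qquad f_j(x)=\langle v',F_jx_k\rangle .
\]
The $k$-th component of $z_j$ is $Y_jv$. Its other two components are of the form \eqref{EQextra} in the neighboring summands. By Proposition~\ref{PROPE}(a), both $\|z_j\|$ and $\|f_j\|$ are $O(\kappa_k^{-1/2})$. Therefore
\begin{equation}\label{EQavg}
\Big|\frac1N\sum_jf_j(Tz_j)\Big|\le C\kappa_k^{-1}\|T|_{X_k}\| .
\end{equation}

By the choice of $v'$, the terms containing $\bB_s$ do not contribute to $f_j$ on $X_0$. Thus
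\[
f_j(x)=\langle g_j^-,\pi_kx\rangle-\langle e_j,\pi_{k+1}x\rangle,\qquad x\in X_0 .
\]
Expanding the average in \eqref{EQavg}, we obtain
\[
\tr\Big(\pi_kT\iota_k\,\frac1N\sum_jg_j^-(g_j^-)^{\mathsf T}\Big)-\tau_{k+1}(T)
\]
and $2L+2$ mixed terms. By Lemma~\ref{LEMvectors}(b), the operator $N^{-1}\sum_jg_j^-(g_j^-)^{\mathsf T}$ is within $2N_k^{-1/4}$ of $N_k^{-1}I$ in trace norm.

Each mixed term involves two different families among $\{g_j^-\}$, $\{g_j^s\}$ and $\{e_j\}$. Call them $\{a_j\}$ and $\{b_j\}$, where $\{a_j\}$ lies in the space of smaller dimension $n$. Then $n\ge N_k$, $N\ge n^{20}$, and $|\langle b_j,b_{j'}\rangle|\le n^{-5}$ for $j\neq j'$. Consequently,
\[
\Big\|\frac1N\sum_ja_jb_j^{\mathsf T}\Big\|_1\le\sqrt n\,\Big\|\frac1N\sum_ja_jb_j^{\mathsf T}\Big\|_2\le\sqrt n\,(N^{-1}+n^{-5})^{1/2}\le2N_k^{-2}.
\]
So the average differs from $\tau_k(T)-\tau_{k+1}(T)$ by at most $C\rho_{k+1}^2L_kN_k^{-1/4}\|T|_{X_k}\|$. This proves \eqref{EQstep}.

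Let $\mathcal K$ be the union over $k>k_0$ of the closed balls of $X_k$ with center $0$ and radius $(\log k)^{-1/2}$. This set is compact. If $T_0$ has finite rank and $T=I-T_0$, then $\tau_k(T)\to1$. Since $\sum_k\kappa_k^{-1}\sqrt{\log k}<\infty$, we conclude that
\[
1\le|\tau_{k_0+1}(T)|+\sum_{k>k_0}|\tau_k(T)-\tau_{k+1}(T)|\le C\sup_{x\in\mathcal K}\|x-T_0x\|,
\]
with $C$ independent of $T_0$. Hence $X_0$ fails the approximation property.
\end{proof}

\subsection{Direct sums and change of scalars}
Apply Theorem~\ref{THMmain}(a) to the coordinate injections and projections. It shows that $X(D,\BB)^l$ is isomorphic over $\kk$ to the space associated with $D^l$, on which $\BB$ acts diagonally.

Similarly, if $\kk\subset\mathbb F$, then $D\otimes_\kk\mathbb F$ is a sum of copies of $D$, on which $\mathbb F$ acts by matrices of scalar multiplications. Hence $X(D,\BB)\otimes_\kk\mathbb F$ is isomorphic to the space associated with $D\otimes_\kk\mathbb F$. So it only remains to check condition (iii) in examples.

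\begin{proof}[Proof of Theorem~\ref{THMpowers}]
Let $D=\kk^{n+1}$. Let $\BB$ be a basis, consisting of contractions, of the real traceless matrices of order $n+1$. View $D^l$ as the space of $(n+1)\times l$ matrices over $\kk$.

Condition (iii) fails for $D^l$ exactly when there are $v\in D^l$ and a functional $\psi(x)=\sum_{a,c}w_{ac}x_{ac}$ such that $\psi(v)\ne0$ and $\psi(Bv)=0$ for all real traceless $B$. For every real matrix $B$,
\[
\psi(Bv)=\sum_{a,b}B_{ab}(wv^{\mathsf T})_{ab} .
\]
The requirement is therefore that $wv^{\mathsf T}=qI_{n+1}$ for some nonzero $q\in\kk$. The left side factors through $\kk^l$, so this is possible if and only if $l\ge n+1$. Now apply Theorem~\ref{THMmain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMscalars}]
In this proof $i$ and $j$ denote the imaginary units.

For $\kk=\hh$, take $D=\hh$ and the single map $Bv=iv$. For $v\neq0$, the equation $v=(Bv)q$ has the unique solution $q=-v^{-1}iv$. Hence (iii) holds over $\hh$. For $v=1+j$ this solution is $-ij\notin\cc$, so (iii) fails over $\cc$ and over $\rr$.

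For $\kk=\cc$, take $D=\cc^2$ and $Bv=iv$. Clearly (iii) holds over $\cc$ and fails over $\rr$. It also fails in $\hh^2$, since $(1,j)\notin(i,ij)\hh$.

For $\kk=\rr$, take $D=\rr^2$, with $B_1(a,b)=(a,-b)$ and $B_2(a,b)=(b,a)$. For $v\ne0$, the vectors $B_1v$ and $B_2v$ span $\rr^2$, so (iii) holds. In $\cc^2$ or $\hh^2$, take $v=(1,i)$. Both $B_1v$ and $B_2v$ lie on the line through $(1,-i)$, which does not contain $v$. So (iii) fails over $\cc$ and over $\hh$.

Finally, the pair $D=\hh$, $Bv=iv$ has a second $\cc$-structure, in which $i$ acts by left multiplication. For this structure $B$ is a nonzero scalar, so (iii) holds. The two $\cc$-structures give the required pair of complex spaces, with the same underlying real space $X(D,\BB)$.
\end{proof}

\begin{remark}
The quaternionic example reflects the role of the second-order trace $T_{\hh,2}$ of \cite{CCDKS}. For $m\in\hh$ one has $T_{\hh,2}(mi)=|m|^2$, so $mi$ is nilpotent only if $m=0$. In contrast, the companion matrix $\chi_i=\operatorname{diag}(i,-i)$ satisfies $m\chi_im=0$ when $m$ is the complex orthogonal projection onto $(1,1)$. This projection has trace one, and it is not the companion matrix of any quaternion.
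\end{remark}

\section{Appendix: proof of Lemma~\ref{LEMvectors}}

Choose the $g_j$ independently and uniformly in $\{\pm n^{-1/2}\}^n$. For a contraction $K$ put
\[
\zeta_{jj'}(K)=\langle g_{j'},Kg_j\rangle-\delta_{jj'}\,n^{-1}\tr K .
\]
The Hanson-Wright inequality \cite{RV} states that a vector $\xi$ of independent random signs satisfies
\[
\mathbb P\big(|\langle\xi,K\xi\rangle-\tr K|>t\big)\le2\exp\big(-c\min\{t^2/\|K\|_2^2,\ t/\|K\|\}\big).
\]
We apply it to $\sqrt n\,g_j$ if $j=j'$, and to $\sqrt n\,(g_j,g_{j'})$ otherwise. This gives, with another absolute constant $c>0$,
\[
\mathbb P\big(|\zeta_{jj'}(K)|>\tfrac12n^{-1/4}\big)\le2e^{-c\sqrt n}.
\]
There are at most $\exp(2n^{1/4})$ pairs $(j,j')$. Taking $K=I,K_1,\dots,K_q$ and using the union bound, we see that (a) holds with probability tending to one.

For (b), choose a $\frac14n^{-1/4}$-net of the contractions, in the operator norm, with $\exp(O(n^2\log n))$ elements. Call $(j,j')$ bad for $K$ if $|\zeta_{jj'}(K)|>\frac12n^{-1/4}$. Pairs with mutually disjoint index sets give independent events. So the probability that some element of the net has $\lfloor n^2/2\rfloor$ disjoint bad pairs is at most
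\[
e^{O(n^2\log n)}\big(2e^{2n^{1/4}-c\sqrt n}\big)^{\lfloor n^2/2\rfloor}\longrightarrow0 .
\]
Fix a realization for which (a) holds and no element of the net has that many disjoint bad pairs.

Given a contraction $K$, take the nearest element of the net, and a maximal disjoint family of bad pairs for it. The union of this family is a set $J_K$ of at most $n^2$ indices, and $|\zeta_{jj'}(K)|\le n^{-1/4}$ whenever $j,j'\notin J_K$. The entries $a_{jj'}$ with an index in $J_K$ have total modulus at most $2n^2a'$, and $|\zeta_{jj'}(K)|\le2$ always. Therefore
\[
\Big|\sum_{j,j'}a_{jj'}\zeta_{jj'}(K)\Big|\le n^{-1/4}a+4n^2a' .
\]
The supremum of the left side over all contractions $K$ is the trace norm in (b). \qed

\end{document}
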